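# The exact risk of detecting multi-sample aligned sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random fraction of $N$ Gaussian sequences carries a signal on a common unknown interval. We show that the minimax risk of detecting it is the probability that the log-likelihood ratio of the true interval falls below $s$, where $e^s$ is the effective number of candidate intervals. The error in this formula is $O(s^{-1/2}\log s)$, uniformly in all parameters. It follows that the detection boundary of Chan and Walther can be given with its sharp constant, with no calibration between the parameters. One average likelihood ratio attains this boundary adaptively. It also attains the risk itself when $s\gg(\log\log N)^2$, and below that order adaptation can be impossible. The risk formula extends to arbitrary distributions of the signal amplitudes.

## 1. Introduction

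Suppose that $N$ noisy sequences of length $T$ are observed side by side, and that a fraction $\pi$ of them may carry a signal on one interval of length $\ell$. This problem arises in the search for copy number variants shared by several DNA samples [15, 23]. It contains sparse mixture detection [2, 5, 13] and multiscale detection [3, 6] as the cases $T=1$ and $N=1$.

Chan and Walther [4] found the detection boundary when $\log(T/\ell)$ and $\pi$ are powers of $N$. They showed that penalized scans and an average likelihood ratio (ALR) attain it. Their upper and lower bounds are separated by a factor $N^{\varepsilon}$ in $\pi$, so they do not determine the constant in the polynomial regimes, or the risk near the boundary in any regime. Hu et al. [12] studied change-points with a likelihood score, and Xiang and Gao [21] obtained the boundary of [4] for a single change-point, with the same polynomial gap. Under Euclidean separation, Liu, Gao and Samworth [17] and Pilliat, Carpentier and Verzelen [19] found minimax rates up to constants, and [17] has the sharp constant in the dense case. Sharp results are available for the related problems of one signal in many channels [14] and of a planted submatrix [1, 8].

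In this paper we determine the risk itself. The comparison of a log-likelihood ratio with the logarithm of the number of candidates is familiar from information theory [11], and truncated second moments are standard in detection; see [1, 8]. What has to be added is uniform control in $N$, $\pi$ and $\mu$, where $\mu$ is the signal strength. An inequality of Gozlan, Madiman, Roberto and Samson [9], found independently by van Handel, keeps the log-likelihood ratio from concentrating. Hypercontractivity [18] identifies how much two intervals may overlap and still count as different candidates.

Section 2 gives the risk formula and the sharp boundary. In Section 3 we construct an adaptive ALR, and show when adaptation has a price. Section 4 allows the amplitudes to vary between sequences. The proofs are in Sections 5–7.

## 2. Main results

Under the null hypothesis $P_0$, the observations $X_{nt}$, $1\le n\le N$, $1\le t\le T$, are i.i.d. $\mathrm N(0,1)$. To each interval $J=(j,j+\ell]\subset(0,T]$ with integer endpoints corresponds the alternative $P_J$, under which
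$$X_{nt}=\mu I_n\,\ell^{-1/2}\,\mathbf 1_{\{t\in J\}}+Z_{nt}.\tag{2.1}$$
Here $\mu>0$, the $I_n$ are Bernoulli$(\pi)$ with $0<\pi\le1$, the $Z_{nt}$ are $\mathrm N(0,1)$, and all are independent. For a family $\mathcal J$ of intervals, the minimax risk is
$$R(\mathcal J)=\inf_\psi\Big\{E_0\psi+\max_{J\in\mathcal J}E_J(1-\psi)\Big\},$$
where the test $\psi$ may depend on $\pi$, $\mu$ and $\mathcal J$. We write $R_\ell$ when $\mathcal J$ consists of all intervals of length $\ell$, and put $s_\ell=\log(eT/\ell)$.

Let $Y_{nJ}=|J|^{-1/2}\sum_{t\in J}X_{nt}$, and define
$$f(y)=1-\pi+\pi e^{\mu y-\mu^2/2},\qquad W_J=\sum_{n=1}^N\log f(Y_{nJ}),\qquad F(u)=P_J(W_J\le u).\tag{2.2}$$
Thus $e^{W_J}=dP_J/dP_0$, and $F$ depends only on $N$, $\pi$ and $\mu$.

Throughout, $Z$ is standard normal, with law $\gamma$, density $\phi$ and tail $\bar\Phi=1-\Phi$. The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

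### 2.1. The minimax risk for aligned signals

The null correlation of $Y_{nJ}$ and $Y_{nJ'}$ is $\rho(J,J')=|J\cap J'|/\sqrt{|J||J'|}$. Call a family *$\delta$-separated* if $\rho\le1-\delta$ for any two distinct members.

**Theorem 1.** *Let $N$, $\pi$, $\mu$ and $\mathcal J$ be arbitrary. Let $M$ be the largest size of a $(2+\mu^2)^{-1}$-separated subfamily of $\mathcal J$, and suppose that $s=\log M\ge2$. Then*
$$|R(\mathcal J)-F(s)|\le C\,\frac{\log s}{\sqrt s}.\tag{2.3}$$
*More precisely, put $\varepsilon_s=Cs^{-1/2}\log s$. Every test with Type I error $\alpha$ has Type II error at least $(1-\alpha)F(s)-\varepsilon_s$ at some $J\in\mathcal J$. Some test has Type I error at most $\varepsilon_s$, and Type II error at most $F(s)+\varepsilon_s$ at every $J\in\mathcal J$.*

Since $W_J$ is a sum of i.i.d. variables, $F$ can be evaluated by classical means such as the Berry–Esseen theorem. When $N=\pi=1$, we have $F(s)=\Phi(s/\mu-\mu/2)$.

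For the intervals of a given length $\ell\le T/2$,
$$M=1+\Big\lfloor\frac{T-\ell}{\lceil\ell/(2+\mu^2)\rceil}\Big\rfloor\asymp\frac T\ell\min(\ell,2+\mu^2).\tag{2.4}$$
The effective number of locations therefore exceeds $T/\ell$. For sparse signals on long intervals the extra factor is of order $\log N$, and Section 3.2 shows that it matters.

The proof uses only the joint law of the $Y_{nJ}$, and allows real endpoints. The standardized CUSUM contrast at time $\tau$ has the correlation structure of the interval $(0,\tau/(T-\tau)]$. Hence Theorem 1 also applies to the change-point problem of [17, 21], in the version with Bernoulli support and a common standardized jump $\mu$.

### 2.2. The sharp detection boundary

Let $K=K(\pi,\mu)=\int f\log f\,d\gamma$, which increases from $0$ to $\infty$ with $\mu$. Define $\mu^*$ by
$$N\,K(\pi,\mu^*)=s_\ell.\tag{2.5}$$
With $\kappa=s_\ell/N$, put
$$b(\pi,\kappa)=\begin{cases}\sqrt{\log(1+2\kappa/\pi^2)},&\text{if }\kappa\le\pi^{4/3},\\[2pt] \sqrt{2\log(1/\kappa)}-\sqrt{2\log(\pi/\kappa)},&\text{if }\pi^{4/3}<\kappa\le\pi,\\[2pt] \sqrt{2\kappa/\pi+2\log(1/\pi)},&\text{if }\kappa>\pi.\end{cases}\tag{2.6}$$

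**Theorem 2.** *Consider any sequence of parameters $(N,T,\ell,\pi,\mu)$ with $N\pi\to\infty$, and fix $0<\varepsilon<1$.*

*(a) Suppose that $s_\ell+\mu^*\to\infty$. Then $R_\ell\to1$ if $\mu\le(1-\varepsilon)\mu^*$, and $R_\ell\to0$ if $\mu\ge(1+\varepsilon)\mu^*$.*

*(b) Suppose that $s_\ell+\mu^*$ is bounded. Then $R_\ell\to0$ if and only if $\mu/\mu^*\to\infty$.*

*(c) If $\pi\to0$, or $\kappa\to0$, or $\kappa\to\infty$, then $\mu^*\sim b(\pi,\kappa)$.*

Since $R_\ell\ge(1-\pi)^N$, the condition $N\pi\to\infty$ is necessary for consistency when $\pi$ stays away from $1$.

The calibration of [4] is $\pi=N^{-\beta}$ and $s_\ell=N^\zeta+o(1)$. Under it, the three cases of (2.6) correspond to the three cases of the boundary $b_N(\beta,\zeta)$ in [4]. For $\zeta>0$, the true threshold is $\sqrt2\,b_N$ in both regimes where $b_N$ is a power of $N$. On the line $\zeta=1-2\beta$ it is $\sqrt{\log3}$, where $b_N=\sqrt{\log2}$. The constants in the $\sqrt{\log N}$ regimes are confirmed.

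## 3. Optimal detection with an ALR test

### 3.1. Adapting to length, fraction and strength

The ALR of [4] averages over alternatives on the curve $b_N$. To reach the exact risk, we average over $\pi$ and $\mu$ separately and at all resolutions. The intervals are approximated as in [4, 20].

For integers $1\le m\le\log(eT)$ and $k\ge1$, let $B_{m,k}$ consist of the intervals of length at most $Te^{1-m}$ whose endpoints are multiples of $\lceil Te^{-m}/(4k)\rceil$. Then $\#B_{m,k}\le44k^2e^m$. If $|J|=\ell$ and $m=\lfloor s_\ell\rfloor$, rounding the endpoints of $J$ inward gives
$$J'\in B_{m,k}\quad\text{with}\quad\rho(J,J')\ge1-1/(2k).\tag{3.1}$$
Let $\Theta_k$ be the set of pairs $(\pi,\mu)=(N^{-1/2}e^{i/k},e^{j/k})$ with integers $|i|,|j|\le k^2$ and $\pi\le1$. Define
$$A=\sum_{m,k}\frac1{m(m+1)k(k+1)}\cdot\frac1{\#B_{m,k}\,\#\Theta_k}\sum_{J\in B_{m,k}}\ \sum_{(\pi,\mu)\in\Theta_k}\exp\big(W_J^{\pi,\mu}\big),$$
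where $W_J^{\pi,\mu}$ is the statistic in (2.2). Since $E_0A\le1$, we have $P_0(A\ge x)\le1/x$ for all $x>0$.

The power of $A$ is best expressed through a smoothed version of $F$, namely
$$r(u)=E_0\min(e^{W_J},e^u).$$

**Theorem 3.** *(a) There is an absolute constant $x_0$ such that, for all parameters, all $J$ of length $\ell$ and all $x\ge\max\{x_0,s_\ell,\min(\mu^2,\log N)\}$,*
$$P_J(A<x)\le r(s_\ell+52\log x)+\frac1x\le F(s_\ell)+C\,\frac{\log x}{\sqrt{s_\ell}}.\tag{3.2}$$

*(b) Whenever Theorem 2 asserts that $R_\ell\to0$, we have $A\to\infty$ in $P_J$-probability, uniformly over $J$ of length $\ell$.*

Further positive signals only increase $A$, so Theorem 3 also covers the alternatives of [4] with several signal intervals. Combining (3.2) with the lower bound (5.6) below gives the following.

**Corollary 1.** *Let $s_\ell\to\infty$, and suppose that $\log\big(2+\min(\mu^2,\log N)\big)=o(\sqrt{s_\ell})$. Then $R_\ell=F(s_\ell)+o(1)$. This risk is attained by rejecting when $A\ge x$, for any $x\to\infty$ with $\log x=o(\sqrt{s_\ell})$.*

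The hypothesis holds if $N\to\infty$ and $s_\ell\gg(\log\log N)^2$. In particular it holds for every $\zeta>0$ in [4].

### 3.2. An example

The order $(\log\log N)^2$ cannot be lowered.

**Proposition 1.** *Let $N\to\infty$, $\pi=N^{-\beta}$ with $\frac12<\beta<\frac34$, $\log N\le\ell\le T/4$ and $s_\ell=o((\log\log N)^2)$. Choose $\mu$ so that $NK=s_\ell+a\log\log N$, with $a>0$ fixed.*

*(a) If the interval is known, the risk tends to $0$.*

*(b) If only its length is known, and lies in $[\ell,2\ell]$, the risk tends to $1$ for $a<1$ and to $0$ for $a>1$.*

*(c) If the length is only known to lie in $[\ell,2\ell]$, the risk tends to $1$ for $a<2$ and to $0$ for $a>2$.*

Thus for $1<a<2$ each length can be detected by a test designed for it, but no test detects all of them. This happens even when $T/\ell$ is bounded. The differences in $\mu$ are of smaller order than $\mu$, in agreement with Theorem 3(b). We have not determined the exact further cost, in this window, of not knowing $\pi$ and $\mu$.

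## 4. Extensions

Replace $\mu I_n$ in (2.1) by i.i.d. amplitudes $\theta_n$ with an arbitrary distribution $G$ on the real line. Define $W_J^G$ and $F_G$ as in (2.2), using
$$f_G(y)=\int e^{\theta y-\theta^2/2}\,G(d\theta).$$
This includes two-sided signals and signals of unequal strength. The choice $G=(1-\pi)\delta_0+\pi\,\mathrm N(\mu,\tau)$ gives the $Y_{nJ}$ the law they have in the heteroscedastic model of [4].

Let $\widehat W_J=\sup_GW_J^G$ be the nonparametric maximum log-likelihood ratio, and let
$$q(m)=\big(m^{1/3}+\sqrt{\log N}\big)\log^2(Nm).$$
The *penalized likelihood scan* rejects if $\widehat W_J>m+C_0q(m)$ for some $m$ and some $J\in B_{m,(Nm)^3}$. Here $C_0$ is a large absolute constant.

**Theorem 4.** *Let $N\ge2$, $s_\ell\ge2$ and let $G$ be arbitrary.*

*(a) Every test with Type I error $\alpha$ has Type II error at least $(1-\alpha)F_G(s_\ell)-Cs_\ell^{-1/2}\log s_\ell$ at some $J$ of length $\ell$.*

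*(b) The penalized likelihood scan has Type I error at most $N^{-2}$. Its Type II error is at most $F_G(s_\ell)+Cs_\ell^{-1/2}q(s_\ell)$ at every $J$ of length $\ell$.*

If $N\to\infty$ and $s_\ell\gg\log^{12}N$, the error terms vanish. One test is then asymptotically as good as the best test that knows $G$ and $\ell$, simultaneously for all $G$. By Proposition 1 some growth condition on $s_\ell$ is needed. We do not claim that this one is the weakest.

## 5. Proofs of Theorems 1 and 3(a)

### 5.1. Preliminary bounds

**Lemma 1.** *For any amplitude distribution and $0<u\le v$,*
$$F(u)\le r(u)\le F(u)+u^{-1/2},\qquad 0\le r(v)-r(u)\le(v-u)u^{-1/2}.$$

*Proof.* The main theorem of [9] states that if $g$ is convex, $Y$ is a standard normal vector and $Ee^{g(Y)}=1$, then $P(g(Y)\ge u)\le\bar\Phi(\sqrt{2u})$ for $u\ge0$. The logarithm of a mixture of exponentials is convex, so this applies to $W_J$. Hence $e^uP_0(W_J>u)\le u^{-1/2}$. The left side equals $r(u)-F(u)$, and it is also the right derivative of $r$. ∎

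We return to model (2.1). Norms are taken in $L^p(\gamma)$. Let $H(f,g)=\|\sqrt f-\sqrt g\|_2$ and $H=H(f,1)$. The $N$-fold products of $f\gamma$ and $g\gamma$ are within $\sqrt N\,H(f,g)$ in total variation. By the Neyman–Pearson lemma,
$$r(u)=\min_\psi\{e^uE_0\psi+E_J(1-\psi)\}.\tag{5.1}$$
So a change in the alternative law of $(Y_{nJ})_n$ changes $r$ by at most the total variation distance. For $u\ge0$ we have
$$1-\sqrt NH\le r(u)\le e^{(u-NH^2)/2},\tag{5.2}$$
$$(1-\pi)^N\le r(u)\le(1-\pi)^N+(Ne^u+1)\bar\Phi(\mu/2).\tag{5.3}$$
The upper bound in (5.2) uses $\min(a,b)\le\sqrt{ab}$. The one in (5.3) uses the test $\max_nY_{nJ}>\mu/2$ in (5.1).

Given $u\ge1$, define the *capped strength* $\nu$ as the largest number in $(0,\mu]$ with $NH^2(f_{\pi,\nu},1)\le3u$ and $\nu^2\le8\log N+16u$. Either $\nu=\mu$, or one of these constraints is an equality. In each case (5.2) and (5.3) give
$$r_\nu(u)\le r_\mu(u)+e^{-u},\tag{5.4}$$
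where the subscript indicates the strength.

Let $p(y)=\pi e^{\mu y-\mu^2/2}/f(y)$ be the posterior probability that $I_n=1$, and let
$$V=\int p^2f\,d\gamma=\pi Ep(\mu+Z).$$

**Lemma 2.** *$V$ and $H$ are nondecreasing in $\mu$, and*
$$\pi^2\le V\le\min(\pi,\pi^2e^{\mu^2}),\qquad\frac{c\mu^2}{1+\mu^2}V\le H^2\le\pi^2(e^{\mu^2}-1).$$
*Moreover, for $0\le\delta<1$,*
$$H(f,f_{\pi,(1-\delta)\mu})\le C\delta(1+\mu^2)H,\qquad H(f,f_{(1-\delta)\pi,\mu})\le\sqrt\delta\,H.$$

*Proof.* A weaker signal can be simulated from a stronger one by rescaling and adding noise. Monotonicity then follows from Jensen's inequality. The bounds on $V$ follow from $\int pf\,d\gamma=\pi$, from $p\le1$, and from $1/f\le1-\pi+\pi e^{-\mu y+\mu^2/2}$. Also $H^2\le\|f-1\|_2^2=\pi^2(e^{\mu^2}-1)$.

For $y\ge\mu+1$ we have $f-1\ge(1-e^{-\mu})pf$, and $(\sqrt f-1)^2\ge(f-1)^2/(4f)$. Since $p$ is increasing,
$$H^2\ge\tfrac14(1-e^{-\mu})^2\,\pi E[p(\mu+Z);Z\ge1]\ge\tfrac14(1-e^{-\mu})^2\,\bar\Phi(1)V.$$

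Write $p$ for $p(\mu+Z)$. Integration by parts and $0\le p'\le\mu p$ give
$$E[Z^2p]\le Ep+\mu E[|Z|p]\le Ep+\tfrac12E[Z^2p]+\tfrac12\mu^2Ep.$$
Hence $4\|\partial_\mu\sqrt f\|_2^2=\pi E[Z^2p]\le(2+\mu^2)V$. Integrating over $[(1-\delta)\mu,\mu]$ bounds the first distance by $\frac12\delta\mu\sqrt{(2+\mu^2)V}\le C\delta(1+\mu^2)H$. The last inequality of the lemma follows from the convexity of $H^2(f,\cdot)$, because $f_{(1-\delta)\pi,\mu}=(1-\delta)f+\delta$. ∎

The next lemma is proved in the Appendix.

**Lemma 3.** *Let $\mathcal S$ be $\delta$-separated and let $J$ be any interval. If $\delta\le\Delta\le\frac12$, at most $C(\Delta/\delta)^2$ members $J'$ of $\mathcal S$ have $\rho(J,J')\ge1-\Delta$. If $0<\eta\le1$, at most $C\delta^{-2}\eta^{-8}$ have $\rho(J,J')\ge\eta$.*

### 5.2. Proof of Theorem 1: the lower bound

Take any $M'$ intervals from $\mathcal J$. Put $U_J=\min(e^{W_J},e^u)$, and let $\bar U$ be the average of these variables. Then $E_0U_J=r(u)$ and $E_0U_J^2\le e^u$. Let $\Gamma\ge0$ be an upper bound for their pairwise null covariances. If $E_0\psi=\alpha$, then
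$$\max_JE_J(1-\psi)\ge E_0[(1-\psi)\bar U]\ge(1-\alpha)r(u)-(e^u/M'+\Gamma)^{1/2}.\tag{5.5}$$

For later use, apply this to $\lfloor T/\ell\rfloor\ge e^{s_\ell-2}$ disjoint intervals, with $\Gamma=0$ and $u=s_\ell-\log s_\ell$. By Lemma 1, for $s_\ell\ge2$ and any amplitude distribution,
$$\max_{|J|=\ell}E_J(1-\psi)\ge(1-\alpha)F(s_\ell)-Cs_\ell^{-1/2}\log s_\ell.\tag{5.6}$$

For Theorem 1 we may assume that $s$ exceeds a large absolute constant. We may also assume that $NH^2\le3s$, since otherwise $F(s)\le e^{-s}$ by (5.2). Let $\delta=(2+\mu^2)^{-1}$, and let $\mathcal S\subset\mathcal J$ be $\delta$-separated with $M$ members.

It suffices to find $M'\ge Ms^{-23}$ members of $\mathcal S$ for which $\Gamma\le C/s$ at $u=\log(M'/s)$. Indeed, then $s-24\log s\le u\le s$, and (5.5) and Lemma 1 give the claim.

We use Gaussian hypercontractivity [18] in the following form. If $Y$ and $Y'$ are jointly Gaussian standard normal vectors with cross-covariance $\rho I$, $0\le\rho\le1$, then
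$$E[g(Y)h(Y')]\le\|g\|_{1+\rho}\|h\|_{1+\rho}.\tag{5.7}$$

*Case 1: $\mu^2\le s^3$.* By Lemma 3, a greedy selection gives $M'\ge cMs^{-22}$ intervals with pairwise correlations $\rho\le s^{-2}$. Since $E_0U_J^{1+\rho}\le e^{\rho s}r(u)$ and $r(u)\le1$, (5.7) gives
$$E_0U_JU_{J'}\le e^{2\rho s}r(u)^{2-2\rho}\le r(u)^2+C/s.$$

*Case 2: $\mu^2>s^3$ and $\pi\le\frac12$.* Put $\Delta=s^2\delta\le1/s$. By Lemma 3, we can select $M'\ge cMs^{-4}$ intervals with pairwise correlations $\rho\le1-\Delta$.

Fix two of them. For $n=1,\dots,N$ in turn, replace the pair $(Y,Y')=(Y_{nJ},Y_{nJ'})$ by an independent pair. This transforms $E_0U_JU_{J'}$ into $r(u)^2$. Given all the other pairs, step $n$ lowers the expectation by $\operatorname{Cov}(g_a(Y),g_{a'}(Y'))$ for some $a,a'>0$, where
$$g_a(y)=\min(af(y),e^u)-\min(a(1-\pi),e^u).$$
Since $(1-\pi)/f=1-p$, we have $0\le g_a\le e^up$. Thus (5.7) gives
$$\operatorname{Cov}_0(U_J,U_{J'})\le Ne^{2s}\|p\|_{2-\Delta}^2.$$

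For $y\le\mu/4$ we have $p\le2\pi e^{-\mu^2/4}$. For $y\ge\mu/2$ we have $p\ge\pi$, so $\|p\|_2\ge\pi e^{-\mu^2/8}$, as $\mu$ is large. Splitting at $\mu/4$ and using the Cauchy–Schwarz inequality,
$$\|p\|_1\le\big(2e^{-\mu^2/8}+\bar\Phi(\mu/4)^{1/2}\big)\|p\|_2\le e^{-c\mu^2}\|p\|_2.$$
By Hölder's inequality, $\|p\|_{2-\Delta}\le\|p\|_1^\vartheta\|p\|_2^{1-\vartheta}$ with $\vartheta=\Delta/(2-\Delta)$. Here $\Delta\mu^2\ge s^2/2$. Since $f\ge\frac12$, Lemma 2 gives $N\|p\|_2^2\le2NV\le Cs$. The covariances are therefore at most $Cse^{2s-cs^2}\le1/s$.

*Case 3: $\mu^2>s^3$ and $\pi>\frac12$.* Here we argue directly. Lemma 2 gives $H^2\ge c$, so $N\le Cs$. By (5.3), $F(s)\le(1-\pi)^N+e^{-s}$. Since $P_J\ge(1-\pi)^NP_0$, every test with Type I error $\alpha$ has Type II error at least $(1-\alpha)(1-\pi)^N$. ∎

### 5.3. Proof of Theorem 1: the upper bound

Keep $\delta$ and $\mathcal S$ as above. Put $\delta'=\delta s^{-2}$, and let $\mathcal S'$ be a maximal $\delta'$-separated subfamily of $\mathcal J$. Every member of $\mathcal S'$ has correlation above $1-\delta$ with some member of $\mathcal S$. Hence $\#\mathcal S'\le CMs^4$ by Lemma 3.

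Let $u=s+5\log s$, and let $\nu$ be the capped strength. Reject if $W_{J'}^{\pi,\nu}>u$ for some $J'\in\mathcal S'$. By Markov's inequality the Type I error is at most $C/s$.

Given $J\in\mathcal J$, choose $J'\in\mathcal S'$ with $\rho=\rho(J,J')>1-\delta'$. Under $P_J$, the $Y_{nJ'}$ follow the mixture with strength $\rho\mu\ge(1-\delta')\nu$. Since $W^{\pi,\nu}$ is increasing in each coordinate, the Type II error is at most its value at strength $(1-\delta')\nu$. By Lemma 2, the joint laws at strengths $(1-\delta')\nu$ and $\nu$ are within $C\delta'(1+\nu^2)\sqrt{3u}\le C/s$ in total variation. By (5.4), the Type II error is at most
$$r_\nu(u)+C/s\le r_\mu(u)+C/s.$$
Lemma 1 completes the proof. ∎

### 5.4. Proof of Theorem 3(a)

The second inequality in (3.2) follows from Lemma 1. For the first, put $u=s_\ell+52\log x\le2x$, $k=\lceil x^6\rceil$ and $m=\lfloor s_\ell\rfloor$.

The statistic $A$ is increasing in every observation. By (5.4), we may therefore replace $\mu$ by the capped strength, at a cost of $e^{-u}\le x^{-52}$. So assume that $NH^2\le6x$ and $\mu^2\le40x$. It suffices to prove $P_J(A<x)\le r(u)+Cx^{-2}$. By (5.2) we may also assume that $NH^2\ge x^{-4}$.

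We first approximate $(\pi,\mu)$ by a point of $\Theta_k$. If $\mu\ge x^{-3}$, let $(\tilde\pi,\tilde\mu)=(\pi,\mu)$. Otherwise let $\tilde\mu=2x^{-3}$ and $\tilde\pi=\pi\mu/\tilde\mu\le\frac12$. In the latter case $\tilde f=f_{\tilde\pi,\tilde\mu}\ge\frac12$, and the Hermite expansion and Lemma 2 give
$$H^2(f,\tilde f)\le2\|f-\tilde f\|_2^2=2\sum_{i\ge2}\frac{(\pi\mu^i-\tilde\pi\tilde\mu^i)^2}{i!}\le C(\pi\mu)^2x^{-6}\le Cx^{-6}H^2.$$
In both cases $x^{-3}\le\tilde\mu\le\sqrt{40x}$ and $x^{-4}/4\le NH^2(\tilde f,1)\le24x$. By Lemma 2, $|\log(\sqrt N\tilde\pi)|\le Cx$. Rounding $\tilde\pi$ and $\tilde\mu$ down therefore gives a point $(\pi',\mu')\in\Theta_k$, with relative errors at most $1/k$.

Take $J'$ as in (3.1), and let $\rho=\rho(J,J')$. By Lemma 2, the $N$-fold products with parameters $(\pi,\mu)$, $(\pi,\rho\mu)$ and $(\pi',\mu')$ are within
$$C\sqrt x\,(x^{-3}+x/k+k^{-1/2})\le Cx^{-2}$$
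of one another in total variation.

The term of $A$ indexed by $m$, $k$, $J'$ and $(\pi',\mu')$ has weight at least $cm^{-2}k^{-8}e^{-m}\ge cx^{-50}e^{-s_\ell}$. So $W_{J'}^{\pi',\mu'}>u$ implies $A\ge cx^2\ge x$. Using (5.1), we conclude that
$$P_J(A<x)\le P_J\big(W_{J'}^{\pi',\mu'}\le u\big)\le r_{\pi',\mu'}(u)+Cx^{-2}\le r(u)+Cx^{-2}.\qquad∎$$

## 6. Proofs of Theorems 2 and 3(b) and Proposition 1

In this section we pass to subsequences freely, and constants may depend on the sequence. The argument $\pi$ of $K$ and $V$ is suppressed.

### 6.1. The information in one sequence

Let $w=\log f$, which is convex with $w'=\mu p$. Gaussian integration by parts gives a case of the identity in [10]:
$$K'(\mu)=\pi E[Zw(\mu+Z)]=\mu V(\mu).$$
By Lemma 2, $K(\mu)/\mu^2$ is nondecreasing, and
$$K\le\mu^2V/2,\qquad\pi^2\mu^2/2\le K\le\pi^2(e^{\mu^2}-1)/2.\tag{6.1}$$

To bound the variance of $w(Y_{nJ})$ under $P_J$, condition on $I_n$. By the Gaussian Poincaré inequality, the mean conditional variance is at most $\mu^2V$. By convexity, $0\le Ew(\mu+Z)-Ew(Z)\le\mu^2V/\pi$. Hence, with $D=N\mu^2V$,
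$$E_JW_J=NK,\qquad\operatorname{Var}_JW_J\le D+D^2/(N\pi).\tag{6.2}$$

Let $\lambda=\log(1/\pi)$. Define $h(t)=2-t$ on $(0,\frac23]$, $h(t)=1+(2-t)^2/(8t)$ on $[\frac23,2]$, and $h(t)=1$ for $t\ge2$.

**Lemma 4.** *Suppose that $\mu^2/\lambda\to t\in[0,\infty]$.*

*(a) If $\lambda\to\infty$ and $t<\frac23$, then $V\sim\pi^2e^{\mu^2}$ and $K\sim\pi^2(e^{\mu^2}-1)/2$.*

*(b) If $\lambda\to\infty$ and $0<t<\infty$, then both $V$ and $K$ equal $\pi^{h(t)+o(1)}$.*

*(c) If $\mu\to\infty$ and $t>2$, then $V\sim\pi$ and $K\sim\pi(\mu^2/2-\lambda)$.*

*(d) If $\mu\to\infty$ and $a>1$ is fixed, then either $V(a\mu)\sim\pi$, or $V(a\mu)\ge e^{c\mu^2}V(\mu)$ eventually.*

*Proof.* (a) We have $V=\pi^2e^{\mu^2}E[1/f(2\mu+Z)]$. Here $1/f\le2$, and
$$f(2\mu+Z)=1-\pi+e^{3\mu^2/2+\mu Z-\lambda}\to1$$
in probability. The same holds uniformly over smaller strengths, so we may integrate $K'=\mu V$.

(b) For $\pi\le\frac12$, $p(\mu+z)$ is within a factor $2$ of $\min(1,e^{\mu z+\mu^2/2-\lambda})$. By Laplace's method, with $z=v\sqrt\lambda$,
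$$-\lambda^{-1}\log(V/\pi)\to\min_v\big\{v^2/2+(1-t/2-v\sqrt t)_+\big\}=h(t)-1.$$
For $K$, use $(\mu^2-\nu^2)V(\nu)\le2K(\mu)\le\mu^2V(\mu)$ with $\nu/\mu$ close to $1$, and the continuity of $h$.

(c) Fix a small $\eta>0$. At strengths $\nu$ with $2\lambda+\eta\mu^2\le\nu^2\le\mu^2$, we have $p(\nu+Z)\to1$ in probability, so $V(\nu)\sim\pi$. At strengths with $\nu^2\le2\lambda-\eta\mu^2$, part (b) and monotonicity give $V(\nu)=o(\pi)$. Integrating, $K=\pi(\mu^2/2-\lambda)+o(\pi\mu^2)$.

(d) Use (a) if $t=0$, and (c) if $t\ge2$. If $0<t<2$, use (b) and $h(a^2t)<h(t)$. ∎

### 6.2. Below the boundary

By the simulation argument of Lemma 2, $R_\ell$ is nonincreasing in $\mu$. So in Theorem 2(a) we may take $\mu=(1-\varepsilon)\mu^*$.

*Case 1: $s_\ell\to\infty$.* Let $g=s_\ell-NK(\mu)$. Then
$$g\ge NV(\mu)(\mu^{*2}-\mu^2)/2\ge\varepsilon D.$$
Also $D\ge2NK(\mu)=2(s_\ell-g)$, so $g\to\infty$. By (6.2), $\operatorname{Var}_JW_J=o(g^2)$. Thus $F(s_\ell)\to1$, and $R_\ell\to1$ by (5.6).

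*Case 2: $s_\ell$ is bounded and $\mu^*\to\infty$.* Let $\mu'=(1-\varepsilon/2)\mu^*$. From $s_\ell\ge NV(\mu')(\mu^{*2}-\mu'^2)/2$ we get $N\mu^2V(\mu')=O(1)$. Since $N\pi\to\infty$, this excludes $V(\mu')\sim\pi$. Lemma 4(d) and (6.1) then give $NK(\mu)\to0$, and $R_\ell\to1$ by Pinsker's inequality.

In Theorem 2(b), suppose that $\mu/\mu^*$ is bounded along a subsequence. Then $\mu$ is bounded, and so is $NK(\mu)$, by (6.1). Bounded Kullback–Leibler divergence prevents $R_\ell\to0$.

### 6.3. Above the boundary

Suppose that $s\ge s_\ell$, $NK(\mu_1)=s$, $s+\mu_1\to\infty$ and $\mu\ge(1+\varepsilon)\mu_1$. We show that $A\to\infty$ in probability, which implies $R_\ell\to0$. For Theorem 2(a), take $\mu_1=\mu^*$. For Theorem 2(b), take $\mu_1=\mu/2$; then $s\to\infty$ because $K(\mu)/\mu^2$ is nondecreasing.

Since $A$ is increasing, we may assume that $\mu=(1+\varepsilon)\mu_1$. Put $\mu_2=(1+\varepsilon/2)\mu_1$. By (6.1), $NV(\mu_1)\ge2s/\mu_1^2$. This implies
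$$NV(\mu_2)\to\infty,$$
directly if $\mu_1$ is bounded, and by Lemma 4(d) and $N\pi\to\infty$ otherwise. Now let $D=N\mu_2^2V(\mu_2)$. Then $D\ge2s$, $D\ge\mu^2$ eventually, and $D\to\infty$.

Write $\mu=(1+\eta)\mu_2$ and $Y_{nJ}=Y_n^0+\eta\mu_2I_n$, so that the $Y_n^0$ follow the mixture with strength $\mu_2$. Let $w$ and $p$ be computed at strength $\mu_2$. By convexity,
$$W_J^{\pi,\mu_2}\ge\sum_nw(Y_n^0)+\eta\mu_2^2\sum_nI_np(Y_n^0).$$
By (6.2), the first sum is at least $s-o_p(D)$. The second sum has independent terms in $[0,1]$ and mean $NV(\mu_2)\to\infty$, so it equals $(1+o_p(1))NV(\mu_2)$.

Using the test $W_J^{\pi,\mu_2}>s+\eta D/2$ in (5.1), we get
$$r(s_\ell+52\log D)\le D^{52}e^{-\eta D/2}+o(1)\to0.$$
Theorem 3(a) with $x=D$ gives $P_J(A<D)\to0$, uniformly in $J$. This completes the proofs of Theorems 2(a), 2(b) and 3(b). ∎

### 6.4. Proof of Theorem 2(c)

Let $\pi\to0$ and $\mu^{*2}/\lambda\to t$. If $t<\frac23$ or $t>2$, Lemma 4(a) or (c) shows that the first or third line of (2.6) applies, and that $b\sim\mu^*$.

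If $\frac23\le t\le2$, then $\kappa=\pi^{h(t)+o(1)}$ with $1\le h(t)\le\frac43$. The second line of (2.6) gives
$$b^2/\lambda\to2\big(\sqrt{h(t)}-\sqrt{h(t)-1}\big)^2=t.$$
The first line can apply only if $t=\frac23$, and it then gives $b^2/\lambda\to\frac23$. The third can apply only if $t=2$. In that case Lemma 4(c) and monotonicity give $\kappa=o(\pi\lambda)$, so $b^2/\lambda\to2$.

If $\pi$ stays away from $0$, use (6.1) when $\kappa\to0$, and Lemma 4(c) when $\kappa\to\infty$. ∎

### 6.5. Proof of Proposition 1

Here $K=\pi^{1/\beta+o(1)}$ with $\frac43<1/\beta<2$. By Lemma 4, $\mu^2\sim(2\beta-1)\log N$, and part (a) of that lemma applies. Since $f\log^2f\le(f-1)^2$,
$$\operatorname{Var}_JW_J\le N\pi^2(e^{\mu^2}-1)\sim2NK=o((\log\log N)^2).$$
Thus $W_J=s_\ell+(a+o_p(1))\log\log N$ under $P_J$, which proves (a).

In (b), (2.4) gives $s=s_\ell+\log\log N+O(1)$. In (c), the Appendix gives $s=s_\ell+2\log\log N+O(1)$. Theorem 1 now yields both claims. ∎

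## 7. Proof of Theorem 4

Part (a) is (5.6). For (b) we need a null tail bound, which we obtain by the moment-matching method of [7, 22].

**Lemma 5.** *For $N\ge2$, $v\ge1$ and all $u$, we have $P_0(\widehat W_J>u)\le e^{-v}+e^{-u+Cq(v)}$.*

*Proof.* Write $Y_n=Y_{nJ}$ and $S=\sum_n(Y_n^2/4-\log N)_+$. Then $E_0e^S\le(1+\sqrt2/N)^N\le e^2$, so $S\le v+2$ outside an event of probability at most $e^{-v}$.

Suppose that $S\le v+2$. Then all $|Y_n|\le C\sqrt{v+\log N}$. An observation with $Y_n^2\ge8\log N$ contributes at least $Y_n^2/8$ to $S$. So $j\ge3$ such observations in distinct cells $[i,i+1)$ contribute at least $cj^3$. The data therefore occupy at most $n_0=C(v^{1/3}+\sqrt{\log N})$ cells.

By Lindsay [16], a maximizer $\widehat G$ exists. With $\hat g=\widehat G*\phi$, the function
$$\theta\mapsto N^{-1}\sum_n\phi(Y_n-\theta)/\hat g(Y_n)$$
is at most $1$, with equality on the support of $\widehat G$. Taking $\theta=Y_n$ gives $\hat g(Y_n)\ge\phi(0)/N$. Since $\phi''(z)>0$ for $|z|>1$, each support point is within distance $1$ of an observation. So $\widehat G$ is carried by at most $3n_0$ cells.

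Let $\eta=N^{-2}/100$, and choose $k\le C\log N$ with $2^{1-k}\le\eta$. By Carathéodory's theorem, the restriction of $\widehat G$ to each cell can be replaced by at most $k+1$ atoms in the cell with the same moments of orders $0,\dots,k-1$. Since $|\phi^{(k)}|\le k!$, Taylor expansion at the midpoints shows that $\hat g$ changes by at most $\eta$.

There are now at most $n_1=3n_0(k+1)$ atoms. Round their locations to multiples of $\eta$, and round their weights down to multiples of $\eta/n_1$. The resulting subprobability measure $G'$ satisfies
$$G'*\phi(Y_n)\ge\hat g(Y_n)-3\eta\ge\big(1-\tfrac1{2N}\big)\hat g(Y_n).$$
Hence $\widehat W_J\le W_J^{G'}+1$.

The measure $G'$ belongs to a nonrandom list of at most $\exp(Cn_1\log(Nv))\le e^{Cq(v)}$ measures. Each of them satisfies $P_0(W_J^{G'}>u-1)\le e^{1-u}$, and a union bound finishes the proof. ∎

Put $u_m=m+C_0q(m)$. Apply Lemma 5 with $v=m+8\log(Nm)+5$, for which $q(v)\le Cq(m)$. If $C_0$ is large, then $P_0(\widehat W_J>u_m)\le2e^{-v}$. The Type I error is therefore at most
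$$\sum_m44(Nm)^6e^m\cdot2e^{-v}\le0.6\sum_m(Nm)^{-2}\le N^{-2}.$$

For the Type II error, let $m=\lfloor s_\ell\rfloor$ and $x=Nm$. Choose $J'$ by (3.1) with $k=x^3$, and let $\rho=\rho(J,J')$. Given $\theta=(\theta_n)_n$, the vectors $(Y_{nJ})_n$ and $(Y_{nJ'})_n$ have laws $\mathrm N(\theta,I)$ and $\mathrm N(\rho\theta,I)$. Fix a large absolute constant $C_1$.

If $\|\theta\|\le C_1x^2$, these two laws are within $C_1/x$ in total variation.

Suppose instead that $\|\theta\|>C_1x^2$. Taking $G$ to be the empirical distribution of the $Y_{nJ'}$ shows that
$$\widehat W_{J'}\ge\sum_nY_{nJ'}^2/2-N\log N.$$
So $\widehat W_{J'}\le u_m$ forces $\sum_nY_{nJ'}^2\le Cx^2$. The noise vector must then have norm at least $x^2$, which has probability at most $N/x^4$.

Since $\widehat W_J\ge W_J^G$, averaging over $\theta$ bounds the Type II error by
$$P_J(\widehat W_J\le u_m)+C/x\le F_G(u_m)+C/x.$$
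Lemma 1 completes the proof. ∎

## Appendix: Counting intervals

If two intervals have lengths at least $a$, and their corresponding endpoints differ by less than $\delta a/2$, then their correlation exceeds $1-\delta$. So a $\delta$-separated family of such intervals has at most one member for each pair of cells of width $\delta a/2$ containing the endpoints.

To prove Lemma 3, rescale so that $J=(0,1]$, and note that
$$\rho(J,J')^2=\frac{|J\cap J'|}{|J|}\cdot\frac{|J\cap J'|}{|J'|}.$$
If $\rho(J,J')\ge\eta$, then $|J\cap J'|\ge\eta^2$ and $\eta^2\le|J'|\le\eta^{-2}$. The endpoints of $J'$ then lie in a range of length at most $3\eta^{-2}$, and taking $a=\eta^2$ gives the second bound. If $\eta=1-\Delta\ge\frac12$, the same inequalities put the endpoints within $C\Delta$ of $0$ and $1$. Taking $a=\frac14$ gives the first bound.

For Proposition 1(c), let $\delta=(2+\mu^2)^{-1}\asymp1/\log N$. The cell count with $a=\ell$ gives $M\le C(T/\ell)\delta^{-2}$. Conversely, take all intervals with lengths in $[\ell,2\ell]$ whose endpoints are multiples of $d=\lceil4\ell\delta\rceil\asymp\ell\delta$. Any two of them have $\rho^2\le1-d/(2\ell)\le1-2\delta$, so they are $\delta$-separated. Their number is of order $(T/\ell)\delta^{-2}$.

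## References

1. Butucea, C. and Ingster, Yu. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* **19** 2652–2688.
2. Cai, T. T., Jeng, X. J. and Jin, J. (2011). Optimal detection of heterogeneous and heteroscedastic mixtures. *J. R. Stat. Soc. Ser. B* **73** 629–662.
3. Chan, H. P. and Walther, G. (2013). Detection with the scan and the average likelihood ratio. *Statist. Sinica* **23** 409–428.
4. Chan, H. P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. *Ann. Statist.* **43** 1865–1895.
5. Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.
6. Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29** 124–152.
7. Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* **29** 1233–1263.
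8. Goswami, S. and Mukherjee, R. (2026). Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.
9. Gozlan, N., Madiman, M., Roberto, C. and Samson, P.-M. (2017). Deviation inequalities for convex functions motivated by the Talagrand conjecture. arXiv:1706.08688.
10. Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.
11. Han, T. S. and Verdú, S. (1993). Approximation theory of output statistics. *IEEE Trans. Inform. Theory* **39** 752–772.
12. Hu, S., Huang, J., Chen, H. and Chan, H. P. (2021). Likelihood scores for sparse signal and change-point detection. arXiv:2105.07137.
13. Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* **6** 47–69.
14. Ingster, Yu. I. and Suslina, I. A. (2005). On detection of a signal of known shape in multi-channel system. *J. Math. Sci.* **127** 1723–1736.
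15. Jeng, X. J., Cai, T. T. and Li, H. (2013). Simultaneous discovery of rare and common segment variants. *Biometrika* **100** 157–172.
16. Lindsay, B. G. (1983). The geometry of mixture likelihoods: A general theory. *Ann. Statist.* **11** 86–94.
17. Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.* **49** 1081–1112.
18. Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.* **12** 211–227.
19. Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. *Electron. J. Stat.* **17** 1240–1315.
20. Walther, G. (2010). Optimal and fast detection of spatial clusters with scan statistics. *Ann. Statist.* **38** 1010–1033.
21. Xiang, D. and Gao, C. (2024). Sharp phase transitions in high-dimensional changepoint detection. arXiv:2403.11704.
22. Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. *Statist. Sinica* **19** 1297–1318.
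23. Zhang, N. R., Siegmund, D. O., Ji, H. and Li, J. Z. (2010). Detecting simultaneous changepoints in multiple sequences. *Biometrika* **97** 631–645.
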